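\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\J}{{\mathfrak J}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title[Assaf classes for three skew shapes]{Schur positivity of Assaf classes\\
for triples of skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every connected component of Assaf's graph for the LLT polynomial
of three arbitrary skew shapes has a Schur positive generating function.
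Its Schur coefficients count the tableaux whose reading word lies in the
component. The same rule holds for any mixture of Knuth moves and rotations
in which rotations involve only letters at distance at most three.
We deduce this from a positive formula for noncommutative Schur functions
in an algebra where distant letters do not commute.
\end{abstract}

\maketitle

\section*{Introduction}

A basic problem about the LLT polynomials of Lascoux, Leclerc, and
Thibon~\cite{LLT} is to explain their Schur positivity by local moves on the
words that they enumerate. The model is Knuth equivalence, which divides
words into classes whose generating functions are Schur functions.
For a $k$-tuple of skew shapes, Assaf~\cite{As13} defined an equivalence
relation which uses Knuth moves on letters that are far apart and
\emph{rotations} on letters within distance $k$. She proposed to prove
positivity one class at a time.

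For $k\leq2$ these classes are dual equivalence classes~\cite{As13,As15},
and each contributes a single Schur function. This fails for $k=3$.
Blasiak~\cite{B2} showed that the local axioms which the classes satisfy
do not by themselves force Schur positivity.
Blasiak and Fomin~\cite[\S2]{BF} formulated the positivity of the classes as
a conjecture about the noncommutative Schur functions of Fomin and
Greene~\cite{FG}.

More is known about sums of classes. Grojnowski and Haiman~\cite{GH} proved
that entire LLT polynomials are Schur positive, and the recent
preprint~\cite{VS} gives tableau formulas for those indexed by vertical strips.
The work closest to ours is that of Blasiak~\cite{B1}, who found the Schur
expansion of the LLT polynomial of any triple of skew shapes. His
calculation takes place in Lam's algebra of ribbon Schur
operators~\cite{Lam}, where distant letters commute. That relation merges
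different classes, so his theorem does not give the expansion of a single class.

We prove the positivity of Assaf's classes for $k=3$, with no restriction on
the three skew shapes, and we determine their Schur coefficients.
The rule uses the reading words introduced in~\cite{B1}. It is unchanged if
rotations are replaced by Knuth moves in any consistent way, so it applies to
a large family of the switchboards of~\cite{BF}.
We do not treat $k\geq4$. The conjecture in~\cite{BF} also allows
certain words with repeated letters that occur in no LLT polynomial, and we
do not treat those words either.

The main step replaces the commutation of distant letters by a statement
about labeled posets. A partly expanded Jacobi--Trudi determinant is a product
taken along a linear extension of a poset. The elements of this poset are
labeled by letters, by elementary symmetric functions, and by $2\times2$
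minors. We show that the product does not depend upon the linear extension.

Section~1 contains definitions and the statements of our results.
In Section~2, we move letters past elementary symmetric functions.
In Section~3, we prove the result on labeled posets, and in Section~4 we use it
to expand the determinant one row at a time.
Section~5 deduces the Schur expansions.

\section{Preliminaries}

We use words in the letters $1,\ldots,N$. The descent set of
$w=w_1\cdots w_n$ is $\Des(w)=\{i\mid w_i>w_{i+1}\}$.
For a set $\Gamma$ of words of length $n$, put
$$
F_\Gamma\ :=\ \sum_{w\in\Gamma}\
\sum_{\substack{i_1\leq\cdots\leq i_n\\ j\in\Des(w)\Rightarrow i_j<i_{j+1}}}
x_{i_1}\cdots x_{i_n}.
$$
Let $a<b<c$. A \emph{Knuth move} makes one of the replacements
$bac\leftrightarrow bca$ or $acb\leftrightarrow cab$ in three adjacent
positions of a word. A \emph{rotation} makes one of the replacements
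$bac\leftrightarrow acb$ or $bca\leftrightarrow cab$.
The \emph{span} of either move is $c-a$.

Let $\beta=(\beta^0,\beta^1,\beta^2)$ be a triple of skew shapes, drawn in
English notation, with $n$ cells in all. Give the cell in row $i$ and column $j$ of
$\beta^r$ the letter $3(j-i)+r$, shifted by a constant so that all letters
are positive. A standard filling of $\beta$ with $1,\ldots,n$ determines, and is
determined by, the word whose $t$th letter is the letter of the cell
containing $t$. Let $W(\beta)$ be the set of these words, and let $\inv(w)$
count the pairs $s<t$ with $0<w_s-w_t<3$.
Up to a power of $q$, the LLT polynomial of $\beta$ is
$\sum_{w\in W(\beta)}q^{\inv(w)}F_{\{w\}}$; see~\cite{HHL,BF}.

A Knuth move of span at least $4$ exchanges consecutive entries lying in cells
that are not adjacent. A rotation of span at most $3$ moves $b$ past two
letters that belong to other shapes. Both preserve $W(\beta)$ and $\inv$. The classes of the
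equivalence relation which they generate are the \emph{Assaf classes} of
$\beta$. These are the connected components of Assaf's graph.

A word is \emph{separated} if both $b-3$ and $b+3$ occur between any two
occurrences of a letter $b$. The words in $W(\beta)$ are separated, as a skew
shape containing the cells $(i,j)$ and $(i+1,j+1)$ also contains $(i,j+1)$ and
$(i+1,j)$.

\begin{defn}
Write $[y,x]=yx-xy$. Let $\A$ be the quotient of the free associative
${\mathbb Z}$-algebra on the letters by the relations
\begin{enumerate}
\item[(R1)] $b\,[c,a]=[c,a]\,b=0$ if $a<b<c$ and $c-a\geq4$,
\item[(R2)] $b\,[c,a]=[c,a]\,b$ if $a<b<c$,
\item[(R3)] $w=0$ if the word $w$ is not separated.
\end{enumerate}
\end{defn}

In particular $bb=bab=0$ for all letters $a,b$.
For a set $Z$ of letters, let $e_p(Z)\in\A$ be the sum of the strictly decreasing
words of length $p$ with letters in $Z$. Here $e_0(Z)=1$, and $e_p(Z)=0$ for
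$p<0$. We write $e_p({>}m)$ and $e_p({\geq}m)$ when $Z$ consists of all letters
satisfying the given inequality. For a partition $\lambda$ with conjugate
$\lambda'$ and $l=\lambda_1$, the \emph{noncommutative Schur function} is
$$
\J_\lambda\ :=\ \sum_{\pi\in{\mathcal S}_l}\sgn(\pi)\,
\prod_{j=1}^{l}e_{\lambda'_{\pi(j)}-\pi(j)+j}({\geq}1).
$$
The factors commute, by Lemma~\ref{lem:shift}.

\begin{defn}
A filling of a Young diagram by letters is a \emph{regular tableau} if its rows and columns
increase strictly and no adjacent cells form one of the patterns
$$
{\rm(P1)}\ \begin{matrix}a&a{+}1\\ a{+}1\end{matrix}\qquad
{\rm(P2)}\ \begin{matrix}a&a{+}1&a{+}2\\ a{+}2\end{matrix}\qquad
{\rm(P3)}\ \begin{matrix}a&a{+}2\\ a{+}2&a{+}3\end{matrix}\,.
$$
A $2\times2$ square of adjacent cells is \emph{flat} or \emph{steep} if it has, respectively,
the form
$$
\begin{matrix}a&a{+}1\\ a{+}2&a{+}3\end{matrix}
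\qquad\mbox{or}\qquad
\begin{matrix}a&a{+}2\\ a{+}1&a{+}3\end{matrix}\,.
$$
\end{defn}

We order the cells of a regular tableau $T$ as follows. A cell precedes its east
neighbor and its north neighbor. In each flat square, draw a \emph{flat arrow} from the
southeast cell to the northwest cell. In each steep square, draw a
\emph{steep arrow} from the northwest cell to the southeast cell, and call the
latter cell a \emph{head}. The source of an arrow precedes its target.
These relations generate a partial order $\prec$, because the first two kinds
lead to the next diagonal, while the arrows orient some edges of the path formed by a diagonal.
A \emph{reading word} $w(T)$ lists the entries of $T$ along a linear
extension of $\prec$. The arrows are those of Blasiak~\cite{B1}.

A set $\Gamma$ of words of one length is \emph{closed} if its indicator function
extends to a linear functional on $\A$, that is, if it respects (R1)--(R3).
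Assaf classes are closed. So is any set of separated words which, in each triple
of adjacent positions, can be matched by Knuth moves and by rotations of span at most $3$,
leaving unmatched only the words that are monotone in those positions.
Our results are the following.

\begin{thm}\label{thm:main}
All reading words of a regular tableau are equal in $\A$, and
$$
\J_\lambda\ =\ \sum_T w(T)\qquad\mbox{in }\A,
$$
the sum over all regular tableaux $T$ of shape $\lambda$.
\end{thm}

The first assertion is proven in \S3 and the second in \S4.

\begin{thm}\label{thm:classes}
Let $\Gamma$ be an Assaf class of a triple of skew shapes, or more generally any
closed set of words. Then $F_\Gamma$ is symmetric and Schur positive, with
$$
F_\Gamma\ =\ \sum_{T} s_{\sh(T)},
$$
the sum over all regular tableaux $T$ such that $w(T)\in\Gamma$.
This condition does not depend upon the choice of $w(T)$.
\end{thm}

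We deduce this in \S5.

\begin{ex}
The five words $2431$, $3241$, $3412$, $4132$, $4213$ are connected by rotations and form an Assaf
class. The reading words among them are $3412$, from the flat square, and $4213$,
from the tableau with rows $13$, $2$, $4$. Thus $F_\Gamma=s_{22}+s_{211}$.

Now let $\beta$ consist of a $2\times2$ square with letters $1,4,4,7$, a single
cell with letter $5$, and the empty shape. One of its Assaf classes is
$$
\{45714,\ 45174,\ 41574,\ 41745,\ 47145\}.
$$
The only regular tableau with a reading word in this class has rows $145$ and $47$, so
$F_\Gamma=s_{32}$.
\end{ex}

\section{Moving letters past elementary symmetric functions}

Distant letters may be exchanged when a letter of intermediate value follows
them. We use this in the following form.

\begin{lem}\label{lem:cross}
Let $x\leq w$ be letters. Let $\rho$ be an increasing word whose letters are at
most $x$, and let $Y$ be a decreasing word whose letters are at least
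$\max(w,x+4)$. Then $\rho\,Y\,w=Y\rho\,w$.
\end{lem}

\pf
If $x\leq w\leq y$ and $y-x\geq4$, then $xyw=yxw$. This is (R1) when $x<w<y$, and
otherwise both sides vanish. Thus $x$ passes each letter of $Y$ in turn, with the
next letter of $Yw$ in the role of $w$, and so $xYw=Yxw$. Apply this to the
letters of $\rho$, beginning with the last. Each letter that has been moved serves as $w$ for
the one before it.
\QED

\begin{lem}\label{lem:shift}
Let $Z$ be a set of letters and write $e_p=e_p(Z)$.
\begin{enumerate}
\item If $x$ is smaller than every letter of $Z$ and $\Delta=[e_1,x]$, then
$e_p\,x=x\,e_p+e_{p-1}\Delta$ for all integers $p$.
\item The elements $e_p$ commute with one another.
\end{enumerate}
\end{lem}

Part (2) is a case of the commutation theorem in~\cite[\S2]{BF}. We include a
short proof.\medskip

\pf
By (R2), $[y,x]$ commutes with each letter strictly between $x$ and $y$.
Hence a decreasing word $Y$ in $Z$ satisfies
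$$
Yx-xY\ =\ \sum_{y\in Y}(Y\setminus y)\,[y,x].
$$
If a decreasing word $Y'$ in $Z$ contains $y$, then $Y'[y,x]=0$, because the commutator
may be moved next to $y$, and $y[y,x]=0$. Summing over $Y$ now gives (1).

For (2), let $E(t)=\sum_pe_pt^p$. We must show that $E(s)E(t)$ is symmetric in the
central variables $s,t$. Adjoining a new smallest letter $x$ to $Z$ replaces
$E(t)$ by $E(t)(1+tx)$. By (1) we have $xE(t)=E(t)(x-t\Delta)$, and also $xx=\Delta x=0$.
Therefore
$$
E(s)(1+sx)\,E(t)(1+tx)\ =\ E(s)E(t)\,\bigl(1+(s+t)x-st\Delta\bigr),
$$
and (2) follows by induction on the size of $Z$.
\QED

A \emph{minor on $Z$} is an element $e_p(Z)e_q(Z)-e_{q-1}(Z)e_{p+1}(Z)$.
The first part of the next lemma is a form of an identity which Blasiak~\cite{B1} used for flagged
noncommutative Schur functions.

\begin{lem}\label{lem:minor}
Let $B=e_pe_q-e_{q-1}e_{p+1}$ be a minor on $Z$.
\begin{enumerate}
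\item If $x$ is smaller than every letter of $Z$, then
$e_p\,x\,e_q-e_{q-1}\,x\,e_{p+1}=Bx$.
\item If $v<x<s$, and every letter of $Z$ is at least $\max(s+1,v+4)$, then
$vB\,xs=Bv\,xs$.
\end{enumerate}
\end{lem}

\pf
Let $\Delta=[e_1,x]$. By Lemma~\ref{lem:shift}(1),
$e_p\,x\,e_q=e_pe_q\,x-e_pe_{q-1}\Delta$. In the situation of (2) we have
$\Delta s=s\Delta$, so Lemma~\ref{lem:cross} gives
$$
v\,e_p\,x\,e_q\,s\ =\ e_p\,v\,(e_qx-e_{q-1}\Delta)\,s\ =\
e_pe_q\,vxs-e_pe_{q-1}\,vs\Delta.
$$
From each identity, subtract the same identity for $(q-1,p+1)$ in place of
$(p,q)$. The terms involving $\Delta$ cancel by Lemma~\ref{lem:shift}(2).
This proves (1), and then (2).
\QED

\section{Labeled posets from regular tableaux}

We often denote a cell by its entry. We first record what regularity provides.

\begin{lem}\label{lem:regular}
The following hold in a regular tableau.
\begin{enumerate}
\item If $x$ is strictly northwest of $y$ and no arrow joins them, then
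$y-x\geq4$.
\item If $d$ is the southeast cell of a flat or steep square, then $d$ does not have an
east neighbor with entry $d+1$.
\item The southeast cell of a flat square is not the northwest cell of a steep
square.
\end{enumerate}
\end{lem}

\pf
By (P1) and (P3), the northwest and southeast entries of a $2\times 2$ square differ by at
least $3$, with equality only if it is flat or steep. A larger rectangle increases this
difference, which gives (1).

For (2), suppose such a neighbor exists. The entry above it is at most $d$. For a steep
square that entry must be $d$, which gives (P1). For a flat square it is $d$ or $d-1$,
which gives (P3) or (P2).

If (3) fails at a cell $d$, then its west neighbor is $d-1$ and its south
neighbor is $d+1$. The entry below $d-1$ is then $d$, which gives (P1).
\QED

Let $S$ be a nonempty regular tableau with last row $r_1<\cdots<r_n$, and let
$0\leq l\leq n$. Two columns $j,j+1\leq l$ are a \emph{pair} if $r_{j+1}=r_j+1$
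and $r_j+2$ does not occur in the last row. Distinct pairs are disjoint. By
Lemma~\ref{lem:regular}(2), if $r_j,r_{j+1}$ form the bottom of a flat square
and $j+1\leq l$, then $j,j+1$ are a pair. We call this a \emph{flat pair}.
In any pair, neither $r_j$ nor $r_{j+1}$ is a head: for $r_j$ this is
Lemma~\ref{lem:regular}(2), and a head exceeds its west neighbor by $2$.

\begin{defn}\label{def:poset}
Choose a set of pairs which includes every flat pair. Adjoin to the poset of
cells of $S$ one \emph{double slot} for each chosen pair $j,j+1$, and one
\emph{single slot} for each other column $j\leq l$. In either case the new
element is inserted between $r_{j-1}$ (if $j>1$) and $r_j$, and we say that it lies
in the last row and in column $j$. Call the resulting poset $P$.

A \emph{labeling} of $P$ assigns to each cell its entry, to a single slot a linear
combination of decreasing words in letters greater than $r_j$, and to a double slot a
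minor on a set of letters greater than $r_{j+1}$.
\end{defn}

\begin{prop}\label{prop:rigid}
Fix a labeling of $P$ and let $R$ be an upper order ideal of $P$. The product in
$\A$ of the labels along a linear extension of $R$ does not depend upon the linear
extension.
\end{prop}

Taking $l=0$ gives the first assertion of Theorem~\ref{thm:main}.\medskip

\pf
We use induction on the size of $R$. For a smaller upper order ideal $R'$, let $W(R')$
be the common value of the product.

Two incomparable cells lie strictly northwest and southeast of each other. The slots
and the last row form a chain, and a cell which is incomparable to a slot in column $j$
lies strictly northwest of $r_j$. So we may list the minimal elements
$m_1,\ldots,m_t$ of $R$ from northwest to southeast, and only $m_t$ can be a slot.

Call two minimal elements $x,y$ \emph{linked} if $[x,y]\,W(R')=0$, where
$R'=R-\{x,y\}$. In that case, the linear extensions beginning with $x$ have the same
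product as those beginning with $y$. It suffices to show that the links form a connected graph on
$m_1,\ldots,m_t$. Let $x=m_i$ and $y=m_k$ with $i<k$.

\smallskip\noindent{\em Step 1: The obstructions to a link.}
Suppose $y$ is a double slot for the pair $j,j+1$. Since neither $r_j$ nor $r_{j+1}$
is a head, some linear extension of $R'$ begins with $r_jr_{j+1}$. Also
$r_j\geq x+2$. So $x$ and $y$ are linked, by Lemma~\ref{lem:minor}(2).

Now let $y$ be a cell or a single slot. By Lemma~\ref{lem:regular}(1), every
letter in its label is at least $x+4$. (For a slot in column $j$, note that $r_j\geq x+3$.)
Let $\mathcal R$ be the rectangle of cells whose northwest corner is $x$ and whose southeast corner is $y$,
or $r_j$ if $y$ is a slot in column $j$. By Lemma~\ref{lem:cross},
\begin{equation}\label{eq:witness}
\mbox{$x$ and $y$ are linked if}\quad W(R')\in\sum_{w\in{\mathcal R}}w\,\A .
\end{equation}
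In particular they are linked if a cell of $\mathcal R$ is minimal in $R'$. This
applies whenever $k>i+1$.

Let $w$ be minimal among the cells of ${\mathcal R}\cap R'$, a set which contains the
northeast corner of $\mathcal R$. Suppose $w$ is not minimal in $R'$. Then there is a
generating relation $w'\prec w$ with $w'\in R'-{\mathcal R}$. The cell $w$ is not in
the west column of $\mathcal R$, and it is in the south row only if $y$ is a slot and
$w=r_j$. Hence $w'$ is not a slot, nor a west or south neighbor of $w$, and there is
an arrow from $w'$ to $w$.

If this arrow is steep, then $w$ is in the north row of $\mathcal R$, so by minimality
it is the east neighbor of $x$. If it is flat, then $w$ is in the east column of
$\mathcal R$ and not in the last row of $S$. By minimality, $y$ is then a cell and $w$ is its north
neighbor. Thus $x$ and $y$ are linked, unless one of the following holds.
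\begin{enumerate}
\item[(N)] $x$ and $w$ are the southwest and southeast cells of a steep square.
\item[(E)] $y$ and $w$ are the southwest and northwest cells of a flat square.
\end{enumerate}

\smallskip\noindent{\em Step 2: If\/ {\rm(E)} holds and $y=m_t$, then $x$ and $y$ are linked.}
Let the flat square have entries $w=a$ and $w''=a+1$ above $y=a+2$ and $z=a+3$. We claim that
$\{z,w,w''\}$ is a lower order ideal of $R'$.

By Lemma~\ref{lem:regular}(2), and since a head exceeds its west neighbor by $2$,
the only arrow into these three cells is the one from $z$ to $w$. The west neighbor of
$w$ is not in $R'$, by our choice of $w$. No slot lies between $y$ and $z$, as all
flat pairs were chosen. It remains to exclude a south neighbor $v\in R$ of $z$.
No minimal element of $R$ lies in a row below that of $y$. So a chain of generating
relations from a minimal element to $v$ must use a steep arrow leaving a cell
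$z'\in R$ in the row of $y$. Since $z=y+1$, we have $z'\neq y$. Then
$z\preceq z'\prec v\prec z$, which is impossible.

Consequently $W(R')$ has the left factor
$$
(a{+}3)\,a\,(a{+}1)\ =\ a\,(a{+}3)(a{+}1)+(a{+}1)\,[a{+}3,a].
$$
Both $a$ and $a+1$ lie between $x$ and $y$, so Lemma~\ref{lem:cross} gives
$[x,y]W(R')=0$.

\smallskip\noindent{\em Step 3: If\/ {\rm(N)} holds and $x=m_1$, then $x$ and $y$ are linked.}
Let $x_g$ and $w_g$ be the cells $g$ steps north of $x$ and $w$. Take $h\geq1$
maximal such that the square with corners $x_g$ and $w_{g-1}$ is steep for all
$1\leq g\leq h$. If $w=c$, then $w_g=c-g$ and $x_g=c-2-g$ for $0\leq g\leq h$. We claim that
$K=\{x_1,\ldots,x_h,w_0,\ldots,w_h\}$ is a lower order ideal of $R'$.

No cell of $K$ is in the last row, and the south neighbor of $w$ is not in $R'$.
No flat arrow enters $w_0$, by Lemma~\ref{lem:regular}(2). None enters another cell of
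$K$, as each of these is only $1$ less than its south neighbor. No steep arrow enters
$w_h$, by the choice of $h$. So if the claim fails, there is a cell $v\in R$ in a column
west of $x$ with $v\prec x_h$. A chain of generating relations from a minimal element of $R$ to $v$
must use a flat arrow leaving a cell $z\in R$ in the column of $x$. This cell exceeds
its north neighbor by $2$, so it is none of $x_0,\ldots,x_{h-1}$. It is not $x_h$, by
Lemma~\ref{lem:regular}(3). Then $x_h\prec z\prec v\prec x_h$, which is impossible.

Consequently $W(R')$ has the left factor $\tau\sigma$, where
$$
\tau=(c{-}3)(c{-}4)\cdots(c{-}2{-}h)\qquad\mbox{and}\qquad
\sigma=c\,(c{-}1)\cdots(c{-}h).
$$
We show by induction on $h\geq0$, for all $c$, that
\begin{equation}\label{eq:stack}
\tau\sigma\ \in\ c\,\A+(c{-}1)\A+(c{-}2)\A
\end{equation}
and that $\tau Y\sigma=Y\tau\sigma$ for each decreasing word $Y$ in letters greater
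than $c$. Both statements are clear for $h=0$. Otherwise write $\tau=(c{-}3)\tau'$
and $\sigma=c\,\sigma'$. By induction and Lemma~\ref{lem:cross},
$$
\tau Y\sigma\ =\ (c{-}3)\,Yc\,\tau'\sigma'\ =\ Y(c{-}3)\,c\,\tau'\sigma'.
$$
Comparing this with the case of empty $Y$ proves the second statement. By induction, $\tau'\sigma'$ is a combination of words
whose first letter $u$ is $c-1$, $c-2$, or $c-3$. In the last case $(c{-}3)\,c\,u=0$,
and in the others $(c{-}3)\,c\,u=c\,(c{-}3)\,u-u\,[c,c{-}3]$. This proves~(\ref{eq:stack}).
As $x=c-2$ and $c\in{\mathcal R}$, Lemma~\ref{lem:cross} gives $[x,y]W(R')=0$.

\smallskip\noindent{\em Step 4: The links form a connected graph.}
For $t=2$ this follows from Steps 1--3. For $t\geq4$, the links between $m_i$ and $m_k$
with $k>i+1$ already suffice. For $t=3$, we know that $m_1$ and $m_3$ are linked.
If $m_1$ and $m_2$ are not linked, then $m_2$ is the southwest cell of a flat square,
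by Steps 1 and 3. If $m_2$ and $m_3$ are not linked, then $m_2$ is the southwest cell
of a steep square, by Steps 1 and 2. These cannot both occur.
\QED

\section{Expansion of the determinant by rows}

Fix a partition $\lambda$. Let $S$ be a regular tableau of shape
$(\lambda_1,\ldots,\lambda_i)$, and put $l=\lambda_{i+1}$. For
$\pi\in{\mathcal S}_l$ and $j\leq l$, set
$$
d_j\ :=\ \lambda'_{\pi(j)}-\pi(j)+j-i.
$$
Exchanging $\pi(j)$ and $\pi(j+1)$ reverses the sign of $\pi$ and makes the change
\begin{equation}\label{eq:swap}
(d_j,\,d_{j+1})\ \longmapsto\ (d_{j+1}-1,\,d_j+1).
\end{equation}

Form the poset $P$ of Definition~\ref{def:poset}, choosing all pairs, and take a linear
extension $L$. We view the double slot of a pair $j,j+1$ as two adjacent
\emph{places} $j$ and $j+1$, and a single slot in column $j$ as place $j$.
Let $Z_j$ be the set of letters greater than $r_{j+1}$ if $j,j+1$ are a pair, and
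the set of letters greater than $r_j$ otherwise. Define
$$
\Psi(S)\ :=\ \sum_{\pi\in{\mathcal S}_l}\sgn(\pi)\,
\bigl(\mbox{the product along $L$, with $e_{d_j}(Z_j)$ in place $j$}\bigr).
$$
By~(\ref{eq:swap}), collecting the permutations that differ by exchanges within pairs
puts a minor in each double slot. Thus $\Psi(S)$ does not depend upon $L$, by
Proposition~\ref{prop:rigid}. When $S$ is empty, there are no cells or pairs, we let each
$Z_j$ contain all letters, and $\Psi(S)=\J_\lambda$. When $S$ has shape $\lambda$, we have
$\Psi(S)=w(S)$. So Theorem~\ref{thm:main} is a consequence of the following result.

\begin{prop}\label{prop:row}
If $l>0$, then $\Psi(S)=\sum_{S'}\Psi(S')$, the sum over all regular tableaux $S'$
obtained by adding a row of length $l$ below $S$.
\end{prop}

As in~\cite{FG}, unwanted terms will cancel because elementary symmetric
functions commute. Proposition~\ref{prop:rigid} lets us bring the relevant factors together.

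We first choose $L$. List the chain of slots and cells of the last row in order. Immediately
before a head $r_j$, or before its slot if it has one, insert those cells above the last row which
precede $r_j$ and have not yet been listed. Call this word $G_j$, and list the remaining cells at
the end. This gives a linear extension, since the only generating relations entering the chain are
steep arrows. The cells of $G_j$ lie strictly northwest of $r_j$, and so their entries are less
than $r_j$.

If $j\leq l$, then the slot of the head $r_j$ is single, and it is incomparable to the cells of
$G_j$. Applying Proposition~\ref{prop:rigid} to the part of $L$ that begins with $G_j$ shows:
\begin{enumerate}
\item[($*$)] Place $j$ may be moved to the left of $G_j$, provided that it
and all later slots are labeled as in Definition~\ref{def:poset}. The contents of the earlier
places are irrelevant.
\end{enumerate}
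Let $1<j\leq l$. After this move, if there is one, the word $\rho_j$ between places $j-1$ and $j$ is
increasing. It is empty if $j-1,j$ are a pair or if $S$ is empty. Otherwise it is $r_{j-1}$ or
$r_{j-2}r_{j-1}$.

Let $b=(b_1<\cdots<b_{j-1})$ with $b_u\in Z_u$, and let $m>b_{j-1}$, where $b_0=0$.
Define $\Phi(b;m)$ by the same signed sum as $\Psi(S)$, using this $L$, but filling place $u$ with
$$
e_{d_u-1}({>}b_u)\,b_u\quad\mbox{if }u<j,\qquad\mbox{and}\qquad
e_{d_u}\bigl(\{z\in Z_u\mid z\geq m\}\bigr)\quad\mbox{if }u\geq j.
$$
Set $\Phi(b):=\Phi(b;b_{j-1}+1)$, so that $\Phi(\emptyset)=\Psi(S)$.

\begin{lem}\label{lem:peel}
For $j\leq l$, we have $\Phi(b)=\sum_m\Phi(b_1,\ldots,b_{j-1},m)$, the sum over all $m\in Z_j$ with
$m>b_{j-1}$.
\end{lem}

\pf
Since $d_l\geq1$ for every $\pi$, we have $\Phi(b;N+1)=0$. Sorting terms by the last
place $u\geq j$ which contains $m$ gives
$$
\Phi(b;m)-\Phi(b;m+1)\ =\ \sum_{u\geq j,\ m\in Z_u}\Theta_u .
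$$
In $\Theta_u$, place $u$ holds $e_{d_u-1}({>}m)\,m$, the earlier places are as in
$\Phi(b;m)$, and the later places are as in $\Phi(b;m+1)$. As
$\Theta_j=\Phi(b_1,\ldots,b_{j-1},m)$, it suffices to show that $\Theta_u=0$ for $u>j$.
Note that place $u-1$ then holds $e_{d_{u-1}}({\geq}m)$, because $Z_u\subset Z_{u-1}$.

Suppose first that $\rho_u$ is nonempty and $m\leq r_{u-1}+2$. Then
$(r_{u-1},r_u)=(m-2,m-1)$. These columns are not a pair, so $r_{u+1}=m$, and this cell
is not a head. Between the letter $m$ in place $u$ and the cell $r_{u+1}$, every letter is at
least $m-1$. Thus $\Theta_u=0$ by (R3).

Otherwise, $\rho_u$ is empty or $m\geq r_{u-1}+3$. If $r_u$ is a head, apply ($*$).
This is allowed, as the two places of each later pair use the same set of letters.
By Lemma~\ref{lem:cross}, and since $m\rho_um=0$, we have
$$
\rho_u\,e_{d_u-1}({>}m)\,m\ =\ e_{d_u-1}({>}m)\,\rho_u\,m\ =\
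e_{d_u-1}({\geq}m)\,\rho_u\,m.
$$
Now the factors $e_{d_{u-1}}({\geq}m)$ and $e_{d_u-1}({\geq}m)$ are adjacent. Exchanging
$\pi(u-1)$ and $\pi(u)$ interchanges them, by~(\ref{eq:swap}). So $\Theta_u=0$, by
Lemma~\ref{lem:shift}(2).
\QED

\begin{lem}\label{lem:vanish}
If writing $b_1,\ldots,b_j$ below $r_1,\ldots,r_j$ creates one of the patterns
{\rm(P1)--(P3)} whose last new entry is $b_j$, then $\Phi(b_1,\ldots,b_j)=0$.
\end{lem}

\pf
For (P1) or (P2), we have $b_j=r_{j+k}=r_j+k$ with $k=1$ or $k=2$. None of
$r_{j+1},\ldots,r_{j+k}$ is a head, and $j-1,j$ are not a pair. So between the letter
$b_j$ in place $j$ and the cell $r_{j+k}$, every letter is at least $r_j>b_j-3$.
All terms vanish by (R3).

For (P3), we have $(r_{j-1},r_j)=(a,a+2)$ and $(b_{j-1},b_j)=(a+2,a+3)$.
Since $b_j\in Z_j$, column $j$ belongs to no pair. If $r_j$ is a head, apply ($*$) and let $G=G_j$.
Otherwise let $G$ be empty. With $p=d_{j-1}-1$ and $q=d_j-1$, the
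part of the product from place $j-1$ to the cell $r_j$ is
$$
e_p({>}a{+}2)\,(a{+}2)\,\rho_j\,e_q({>}a{+}3)\,(a{+}3)\,G\,(a{+}2).
$$
As in the previous proof, this equals
$$
e_p({>}a{+}2)\,(a{+}2)\,e_q({>}a{+}2)\,\rho_j\,(a{+}3)\,G\,(a{+}2).
$$
Combine the terms that differ by exchanging $\pi(j-1)$ and $\pi(j)$. By
Lemma~\ref{lem:minor}(1), we obtain a minor followed by the word
$(a{+}2)\,\rho_j\,(a{+}3)\,G\,(a{+}2)$. This word does not contain $a+5$, so it
vanishes by (R3).
\QED

\noindent{\bf Proof of Proposition~\ref{prop:row}. }
The new row $b=(b_1,\ldots,b_l)$ of a regular tableau $S'$ has $b_j\in Z_j$ for all $j$, by
(P1). So Lemmas~\ref{lem:peel} and~\ref{lem:vanish} give $\Psi(S)=\sum\Phi(b)$, the sum
over these rows. We show that $\Phi(b)=\Psi(S')$.

Regard the content $e_{d_j-1}({>}b_j)\,b_j$ of place $j$ as a new single slot followed by
a cell of $S'$. The numbers $d_j-1$ are those used to define $\Psi(S')$. If
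$\pi(j)=k>\lambda_{i+2}$, then $d_j-1=j-k$. Hence in each nonzero term $\pi$ fixes all
$k>\lambda_{i+2}$, and the slots in those columns hold $e_0=1$. We discard them.

The cells now occur in the order of a reading word of $S'$. Indeed, $b_j$ comes before
$b_{j+1}$ and before $r_j$. If $r_j,r_{j+1}$ form the top of a flat square, then
$j,j+1$ are a pair of $S$ by (P2), so $b_{j+1}$ comes before $r_j$. If they form the top of
a steep square, then $j,j+1$ are not a pair, so $r_j$ comes before $b_{j+1}$.

It remains to create the double slots. Let $j,j+1$ be a pair of $S'$ with $b_j=x$, and suppose
that its two slots and two cells are consecutive in the product:
$$
e_p({>}x)\;x\;e_q({>}x{+}1)\,(x{+}1).
$$
By (R3), we may replace $e_p({>}x)$ by $e_p({>}x{+}1)$. Then~(\ref{eq:swap}) and
Lemma~\ref{lem:minor}(1) let us move $x$ past the second slot, without changing the
signed sum. This produces the required double slot.

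For a flat pair of $S'$, these four factors are already consecutive, because they came from
one double slot of $S$. We treat the flat pairs first. After that, Proposition~\ref{prop:rigid}
applies. For any remaining pair, neither cell is a head, so each of the last three
of its four elements covers only the one before it. We may thus pass to a linear extension in
which the four are consecutive, and create the double slot. Doing so for each
pair in turn yields $\Psi(S')$.
\QED

\section{The Schur expansion of a class}

We pass from Theorem~\ref{thm:main} to symmetric functions by the duality argument of
Fomin and Greene~\cite{FG}. We use the form given by Bergeron and Sottile~\cite[\S3]{BS}
for labeled posets, in which counting words by their descents defines a linear functional on
the ring $\Lambda$ of symmetric functions.\medskip

\noindent{\bf Proof of Theorem~\ref{thm:classes}. }
Let $\chi:\A\to{\mathbb Z}$ extend the indicator function of $\Gamma$. By
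Lemma~\ref{lem:shift}(2), there is a ring homomorphism $\varphi:\Lambda\to\A$ with
$\varphi(e_p)=e_p({\geq}1)$. The Jacobi--Trudi formula gives $\varphi(s_\lambda)=\J_\lambda$.
Inverting the product formula for $\sum_pe_p({\geq}1)(-t)^p$ shows that $\varphi(h_p)$ is
the sum of all weakly increasing words of length $p$.

Thus for any sequence $\alpha$ of non-negative integers, $\chi\varphi(h_\alpha)$ counts the words of
$\Gamma$ which are concatenations of weakly increasing words of lengths
$\alpha_1,\alpha_2,\ldots$. This number is the coefficient of $x^\alpha$ in $F_\Gamma$, and it does not
depend upon the order of the parts of $\alpha$. So $F_\Gamma$ is symmetric. Since the
bases $h_\mu$ and $m_\mu$ are dual and the Schur functions are orthonormal,
$$
F_\Gamma\ =\ \sum_\mu\chi\varphi(h_\mu)\,m_\mu\ =\
\sum_\lambda\chi(\J_\lambda)\,s_\lambda .
$$
By Theorem~\ref{thm:main}, the value $\chi(w(T))\in\{0,1\}$ depends only upon $T$, and
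$\chi(\J_\lambda)$ is the number of regular tableaux $T$ of shape $\lambda$ with $w(T)\in\Gamma$.
\QED

\begin{rem}
Some bound on the span of rotations is necessary in Theorem~\ref{thm:classes}.
Blasiak~\cite{B2} found a set of permutations of eight letters which is matched in every triple of positions by
Knuth moves and rotations, but whose symmetric function is not Schur positive.
For Assaf classes with $k=4$, our argument meets a definite obstacle.
In the tableau with rows $125$ and $346$, both squares would need an arrow, and the two arrows
would point in opposite directions. Steps 2 and 3 in \S3 use that squares of opposite kinds never
share an edge.
\end{rem}

\end{document}
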